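\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

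\title[Shifted twisted Yangians and Dirac reduction]
{Shifted twisted Yangians and Dirac reduction:\\ a proof by linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B63, 17B37}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tappeiner and Topley which identifies the semiclassical shifted twisted Yangian of type {\sf AI} with a Dirac reduction of the semiclassical shifted Yangian for $\gl_n$, for every symmetric shift matrix. We map both algebras to the unshifted semiclassical twisted Yangian and show, by inspecting linear terms, that the two maps are injective and have the same image. The argument needs no presentation of either Poisson algebra, and the PBW theorem for shifted twisted Yangians comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Brundan and Kleshchev realised the finite $W$-algebras of type {\sf A} as truncations of shifted Yangians \cite{BK06}. In the semiclassical limit, their theorem describes the Poisson structures on Slodowy slices in $\gl_N$. In the other classical types, Ragoucy related the slices at rectangular nilpotent elements to Olshanski's twisted Yangians \cite{Ol92, Ra01}. Topley later described many non-rectangular slices as truncations of a different algebra, the Dirac reduction of a semiclassical shifted Yangian by an involution \cite{To23}.

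These two descriptions were reconciled by Tappeiner and Topley \cite{TT24}. Starting from the current relations of Lu, Wang and Zhang \cite{LWZ23}, they defined shifted twisted Yangians and proved that these quantize the Dirac reductions. That theorem is the subject of this paper.

It has since been revisited in three places. Lu, Peng, Tappeiner, Topley and Wang obtained a type {\sf AII} analogue, using parabolic presentations \cite{LPTTW25}. Lu, Wang and Weekes proved a version for quasi-split types {\sf ADE} and shifts which need not be dominant, working with loop groups and building on a separate study of the algebras \cite{LWW25a, LWW25b}. Closest to our approach is the treatment of $\mathrm{SL}_n$ by Bartlett, Prze\'zdziecki and Tappeiner \cite{BPT25}. They identify the semiclassical limit with the functions on a coisotropic quotient of an orbit in the affine Grassmannian. They match its bracket with the Dirac bracket by means of a theorem of Xu \cite{Xu03} and the Poisson shift maps of \cite{FKPRW18}.

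\subsection{Statement of results}

Let $\sigma$ be a symmetric $n\times n$ shift matrix. Write $y_n(\sigma)$ for the semiclassical shifted Yangian, $\tau$ for its involution \eqref{e:taugens}, and $R(y_n(\sigma),\tau)$ for the Dirac reduction. Write $\Y_n(\sigma)$ for the shifted twisted Yangian, defined by generators and relations, and $y_n^+(\sigma)=\gr\Y_n(\sigma)$ for its semiclassical limit. We prove \cite[Theorem~A]{TT24} in full; the map is made explicit in Theorem~\ref{T:main}.

\begin{TheoremA}[Tappeiner--Topley]
For every $n$ and every $\sigma$, the graded Poisson algebras $R(y_n(\sigma),\tau)$ and $y_n^+(\sigma)$ are isomorphic.
\end{TheoremA}

The original proof has four components: a Poisson presentation of the Dirac reduction \cite[Theorem~3.7]{To23}; a Poincar\'e--Birkhoff--Witt (PBW) theorem for $\Y_n(\sigma)$, proved by repeating the root vector computations of \cite{LWZ23}; a Poisson presentation of $y_n^+(\sigma)$; and a comparison of the two lists of relations. We use none of these, and no geometry of loop groups. Instead we consider two Poisson homomorphisms
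\[
y_n^+(\sigma)\xrightarrow{\ \phi\ } y_n^+ \xleftarrow{\ \psi\ } R(y_n(\sigma),\tau),
\]
where $y_n^+$ is the semiclassical limit of Olshanski's algebra. Up to a diagonal conjugation, $\psi$ is the substitution $T(u)\mapsto S(2u)$ of one generating matrix for another, and a single bracket computation shows that it is Poisson. The algebra $y_n^+$ is a graded polynomial ring, so injectivity of $\phi$ and $\psi$ can be checked on linear terms. For the images, we observe that substitution respects Gauss decomposition. The PBW theorem for $\Y_n(\sigma)$ and the presentation of $y_n^+(\sigma)$ are then recovered in Corollary~\ref{C:PBW}. The parabolic relations in \cite[Theorems~B and~C]{TT24} are separate results, which we do not discuss.

We quote three published results, each of which also underlies the original proof: the PBW theorem for Olshanski's algebra, the validity of the current relations in that algebra, and the PBW theorem for the untwisted algebra $y_n(\sigma)$. They are stated as Theorems~\ref{T:Molev}, \ref{T:LWZ} and~\ref{T:BK}. None of them concerns $\Y_n(\sigma)$ or a Dirac reduction.

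Several of our ingredients have appeared before. The unshifted case, which is the content of Lemma~\ref{L:rho}, is known; compare \cite{Ra01}, \cite[Theorem~A]{LWW25a} and \cite{BPT25}. The ideas of passing from zero shift to general shift by functoriality of Dirac reduction, and of comparing graded tangent spaces, occur in \cite[\S3.2]{BPT25}. Lemma~\ref{L:chains} goes back to \cite[\S5]{BK05}, and we include a short proof. The filtration by length in Proposition~\ref{P:phi} is borrowed from the proof of \cite[Theorem~3.3]{To23}. Our contribution is to show that, once everything is reduced to linear terms, these elementary steps prove the whole theorem.

\section{Preliminaries}

This section collects the general facts that we need. The ground field is $\C$.

\subsection{Symmetric shift matrices}

Fix $n\ge 1$ and non-negative integers $\sigma_1,\dots,\sigma_{n-1}$. Put
\[
\sigma_{i,j}=\sigma_{j,i}:=\sigma_i+\dots+\sigma_{j-1}\qquad(1\le i\le j\le n),
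\]
so that $\sigma_{i,i}=0$. The matrices $\sigma=(\sigma_{i,j})$ of this form are the \emph{symmetric shift matrices}.

\subsection{Linearisation of graded Poisson algebras}

By a \emph{graded algebra} we mean a commutative algebra $A=\bigoplus_{r\ge0}A_r$ with $A_0=\C$. Set
\[
A_+:=\textstyle\bigoplus_{r>0}A_r,\qquad L(A):=A_+/A_+^2,
\]
and write $\equiv$ for congruence modulo $A_+^2$. A graded homomorphism $\phi$ induces a linear map $L(\phi)$.

A \emph{graded Poisson algebra} has in addition a Poisson bracket with $\{A_p,A_q\}\subseteq A_{p+q-1}$. Then $\{A_+,A_+\}\subseteq A_+$ and $\{A_+,A_+^2\}\subseteq A_+^2$, so $L(A)$ is a Lie algebra. It is the usual linearisation of a Poisson structure at a zero \cite{We83}. If $A$ is Poisson generated by certain elements of $A_+$, then their classes generate the Lie algebra $L(A)$. The next lemma is standard.

\begin{Lemma}\label{L:linear}
Let $\phi:A\to B$ be a homomorphism of graded algebras.
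\begin{enumerate}
\item If $L(\phi)$ is surjective, then so is $\phi$.
\item Suppose that $B$ is a polynomial ring in homogeneous variables and that $L(\phi)$ is injective. Then $\phi$ is injective, and $A$ is a polynomial ring in any family of homogeneous elements lifting a basis of $L(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction on degree, a graded algebra is generated by any homogeneous elements whose classes span its linearisation. This gives (1). In (2), let $(a_k)$ be such a family, so that the $a_k$ generate $A$. The polynomials $\phi(a_k)$ have no constant term, and their linear terms $\ell_k$ are linearly independent. Let $P\neq0$ be a polynomial and $P_0$ its lowest order part. Then $\phi(P(a_1,a_2,\dots))$ has lowest order part $P_0(\ell_1,\ell_2,\dots)\ne0$. Both claims follow.
\end{proof}

\subsection{Dirac reduction by an involution}

Let $\tau$ be a graded Poisson involution of $A$, and let $I$ be the ideal of the commutative algebra $A$ generated by all $a-\tau a$. The \emph{Dirac reduction} is the Poisson algebra $R(A,\tau):=A^\tau/(I\cap A^\tau)$.

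The $(-1)$-eigenspace of $\tau$ lies in $I$, so $R(A,\tau)=A/I$ as graded algebras. The class $\bar a$ of $a$ is represented by $\frac12(a+\tau a)$. Since $\{a-\tau a,\,b+\tau b\}$ lies in the $(-1)$-eigenspace, the bracket is
\begin{equation}\label{e:Dirac}
\{\bar a,\bar b\}=\tfrac12\,\overline{\{a,\,b+\tau b\}}\qquad(a,b\in A).
\end{equation}

\subsection{A spanning lemma}

We write $\Sym_{p,q}X(p,q):=X(p,q)+X(q,p)$.

\begin{Lemma}\label{L:chains}
Let $\fm$ be a Lie algebra generated by elements $x_{i,r}$, where $1\le i<n$ and $r\ge0$, such that
\begin{align}
[x_{i,p+1},x_{j,q}]&=[x_{i,p},x_{j,q+1}] &&\text{for all } i,j,\label{e:x1}\\
[x_{i,p},x_{j,q}]&=0 &&\text{for } |i-j|>1,\label{e:x2}\\
\Sym_{p,q}[x_{i,p},[x_{i,q},x_{j,r}]]&=0 &&\text{for } |i-j|=1.\label{e:x3}
\end{align}
Then $\fm$ is spanned by the elements $(\ad x_{j-1,0})\cdots(\ad x_{i+1,0})\,x_{i,r}$ with $1\le i<j\le n$ and $r\ge0$.
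\end{Lemma}

\begin{proof}
By \eqref{e:x1}, the bracket $[x_{i,p},x_{i,q}]$ is symmetric in $p,q$, so it is zero. The two terms of \eqref{e:x3} are therefore equal. Thus
\begin{equation}\label{e:x4}
[x_{i,p},x_{i,q}]=0,\qquad [x_{i,p},[x_{i,q},x_{i\pm1,r}]]=0.
\end{equation}

For $i\le j$, define a \emph{chain} on $[i,j]$ to be an iterated bracket of the letters $x_{j,r_j},x_{j-1,r_{j-1}},\dots,x_{i,r_i}$, taken in this order. We have $[[a,b],c]=[a,[b,c]]$ whenever $[a,c]=0$, so by \eqref{e:x2} a chain does not depend on how it is bracketed. In particular any two neighbouring letters may be bracketed first, and then \eqref{e:x1} shows that the chain depends only on $i$, $j$ and $r_i+\dots+r_j$. Hence the chains are exactly the elements in the statement. It suffices to show that their span is stable under each $\ad x_{k,r}$.

If $k\notin[i,j]$, then $\ad x_{k,r}$ sends a chain on $[i,j]$ to zero or, up to sign, to a longer chain. If $k\in[i,j]$, we claim that it kills the chain. First bracket together the letters with index in $\{k-1,k,k+1\}$, obtaining a chain $w$. The other letters commute with $x_{k,r}$, so we need only show that $[x_{k,r},w]=0$. If $w$ has at most two letters, this is \eqref{e:x4}. Otherwise $w$ has the form
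\[
w=[[x_{k+1,p},x_{k,0}],x_{k-1,q}]=[x_{k+1,p},[x_{k,0},x_{k-1,q}]].
\]
Put $Q(p,q):=[[x_{k+1,p},x_{k,0}],[x_{k,0},x_{k-1,q}]]$. Applying $\ad x_{k,r}$ to the two expressions for $w$, and using \eqref{e:x4} and \eqref{e:x1}, we find that for all $p,q,r\ge0$
\[
[x_{k,r},w]=Q(p,q+r)=-Q(p+r,q).
\]
Taking $r=0$ shows that $Q$ vanishes identically, which proves the claim.
\end{proof}

\section{Two embeddings into the semiclassical twisted Yangian}

\subsection{The twisted Yangian}

Olshanski's algebra $\Y_n$ of type {\sf AI} is generated by the coefficients of the series $s_{ij}(u)=\delta_{ij}+\sum_{r>0}s_{ij}^{(r)}u^{-r}$, for $1\le i,j\le n$, with relations
\begin{align*}
(u^2-v^2)[s_{ij}(u),s_{kl}(v)]={}&(u+v)\big(s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)\big)\\
&-(u-v)\big(s_{ik}(u)s_{jl}(v)-s_{ki}(v)s_{lj}(u)\big)\\
&+s_{ki}(u)s_{jl}(v)-s_{ki}(v)s_{jl}(u),\\
s_{ji}(-u)={}&s_{ij}(u)+\big(s_{ij}(u)-s_{ij}(-u)\big)/(2u).
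\end{align*}
Filter it by $\deg s_{ij}^{(r)}=r$ and put $y_n^+:=\gr\Y_n$. We use the same notation for generators and for their symbols.

\begin{Theorem}[{\cite[\S2.4]{Mo07}}]\label{T:Molev}
The algebra $y_n^+$ is a commutative polynomial ring in the $s_{ji}^{(r)}$ with $i<j$ and the $s_{ii}^{(2r)}$, where $r>0$.
\end{Theorem}

Thus $y_n^+$ is a graded Poisson algebra. The leading terms of the relations give $s_{ji}(-u)=s_{ij}(u)$ and
\begin{equation}\label{e:sbracket}
\{s_{ij}(u),s_{kl}(v)\}=\frac{s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)}{u-v}
-\frac{s_{ik}(u)s_{jl}(v)-s_{ki}(v)s_{lj}(u)}{u+v}.
\end{equation}
For distinct $i,j,k$ this yields $\{s_{ij}(u),s_{jk}(v)\}\equiv(s_{ik}(v)-s_{ik}(u))/(u-v)$, that is,
\begin{equation}\label{e:slinear}
\{s_{ij}^{(p+1)},s_{jk}^{(q+1)}\}\equiv s_{ik}^{(p+q+1)}\qquad(p,q\ge0).
\end{equation}
Let $\fk(\sigma)\subseteq L(y_n^+)$ be the subspace with basis
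\begin{equation}\label{e:basis}
\{s_{ji}^{(r)}\mid 1\le i<j\le n,\ r>\sigma_{i,j}\}\cup\{s_{ii}^{(2r)}\mid 1\le i\le n,\ r>0\}.
\end{equation}

Over any ring, a matrix of the form $1+O(u^{-1})$ has a unique \emph{Gauss decomposition} as a product of a lower unitriangular, a diagonal and an upper unitriangular matrix. Let $\mathsf F(u)\mathsf D(u)\mathsf E(u)$ be the Gauss decomposition of $S(u)=(s_{ij}(u))$ over $\Y_n$. Following \cite{LWZ23}, set
\[
h_0(u):=\mathsf D_{1}(u),\qquad
h_i(u):=\mathsf D_{i}(u-\tfrac i2)^{-1}\mathsf D_{i+1}(u-\tfrac i2),\qquad
b_i(u):=\mathsf F_{i+1,i}(u-\tfrac i2)
\]
for $1\le i<n$, and expand $h_i(u)=1+\sum_{r\ge0}h_{i,r}u^{-r-1}$ and $b_i(u)=\sum_{r\ge0}b_{i,r}u^{-r-1}$. Put $h_{i,-1}=1$ and $h_{i,r}=0$ for $r<-1$. Write $c_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i+1,j}$ and $[a,b]_+=ab+ba$.

\begin{Theorem}[{\cite[Theorem~5.1]{LWZ23}}]\label{T:LWZ}
The following hold in $\Y_n$ for all $p,q,r\ge0$:
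\begin{gather}
[h_{i,p},h_{j,q}]=0,\qquad h_{i,2p}=0,\label{e:hh}\\
[h_{i,p+1},b_{j,q}]-[h_{i,p-1},b_{j,q+2}]
=c_{ij}[h_{i,p-1},b_{j,q+1}]_++\tfrac14c_{ij}^2[h_{i,p-1},b_{j,q}],\label{e:hb}\\
[b_{i,p+1},b_{j,q}]-[b_{i,p},b_{j,q+1}]
=\tfrac12c_{ij}[b_{i,p},b_{j,q}]_+-2\delta_{ij}(-1)^ph_{i,p+q+1},\label{e:bb}\\
[b_{i,p},b_{j,q}]=0\qquad\text{for }|i-j|>1,\label{e:far}
\end{gather}
and, for $|i-j|=1$,
\begin{equation}\label{e:Serre}
\Sym_{p,q}[b_{i,p},[b_{i,q},b_{j,r}]]
=(-1)^p\sum_{m\ge0}4^{-m}\big([h_{i,p+q-2m-1},b_{j,r+1}]-[h_{i,p+q-2m-1},b_{j,r}]_+\big).
\end{equation}
\end{Theorem}

The cited theorem also says that these relations are defining. We shall not use that part.

\subsection{The shifted twisted Yangian and its linearisation}

The \emph{shifted twisted Yangian} $\Y_n(\sigma)$ of \cite[\S3.2]{TT24} has generators
\[
h_{i,r}\quad(0\le i<n,\ r\ge0),\qquad b_{i,r}\quad(1\le i<n,\ r\ge\sigma_i).
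\]
Its relations are all instances of \eqref{e:hh}--\eqref{e:Serre} which involve only these generators.

In the \emph{canonical filtration}, $h_{i,r}$ and $b_{i,r}$ have degree $r+1$ and the commutator has degree $-1$. Explicitly, an iterated commutator of generators with second indices $r_1,\dots,r_k$ has degree $r_1+\dots+r_k+1$, and $\F_m$ is spanned by the products of such commutators with total degree at most $m$. The Leibniz rule gives $[\F_p,\F_q]\subseteq\F_{p+q-1}$. Hence $y_n^+(\sigma):=\gr\Y_n(\sigma)$ is a graded Poisson algebra, and it is Poisson generated by the symbols of the generators.

\begin{Remark}
In \cite{TT24} the sum in \eqref{e:Serre} is written as $[h_{i,p+q+1},b_{j,r-1}]$. The two expressions agree for $r>\sigma_j$, by iterating \eqref{e:hb}, and the expanded form gives the meaning of the relation at $r=\sigma_j$. Also, \cite[Lemma~3.3]{TT24} handles the canonical filtration through $\Y_n$ and through a PBW basis. Corollary~\ref{C:PBW} will confirm that both descriptions give the filtration above.
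\end{Remark}

Theorem~\ref{T:LWZ} provides a homomorphism $\Y_n(\sigma)\to\Y_n$. The coefficients of $u^{-r}$ in the Gauss factors of $S(u)$ are non-commutative polynomials in the $s_{ij}^{(p)}$, homogeneous of degree $r$. So this homomorphism is filtered, and it induces a graded Poisson homomorphism
\[
\phi:y_n^+(\sigma)\longrightarrow y_n^+.
\]
Passing to symbols turns $\mathsf F\mathsf D\mathsf E$ into the Gauss decomposition $S(u)=F(u)D(u)E(u)$ over $y_n^+$, and translating $u$ only adds terms of lower degree. Therefore
\begin{equation}\label{e:phi}
\phi(h_0(u))=D_1(u),\qquad \phi(h_i(u))=D_i(u)^{-1}D_{i+1}(u),\qquad \phi(b_{i,r})=F_{i+1,i}^{(r+1)}
\end{equation}
for $1\le i<n$, where the superscript $(r+1)$ denotes the coefficient of $u^{-r-1}$. Since $S-1\equiv(F-1)+(D-1)+(E-1)$, we obtain
\begin{equation}\label{e:philinear}
\phi(h_{0,r}+\dots+h_{i-1,r})\equiv s_{ii}^{(r+1)},\qquad \phi(b_{i,r})\equiv s_{i+1,i}^{(r+1)}.
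\end{equation}

\begin{Proposition}\label{P:phi}
The map $L(\phi)$ is injective with image $\fk(\sigma)$.
\end{Proposition}

\begin{proof}
Let $\fh$ and $\fb$ be the spans of the $h_{i,r}$ ($r\ge 0$) and of the $b_{i,r}$ ($r\ge\sigma_i$) in $\fl:=L(y_n^+(\sigma))$. Together they generate $\fl$. To obtain relations in $\fl$, we read each of \eqref{e:hh}--\eqref{e:Serre} in the degree of its left hand side and discard the products of two elements of positive degree.

Relation \eqref{e:hh} shows that $\fh$ is abelian and spanned by the $h_{i,2r+1}$. Relation \eqref{e:hb} becomes
\[
[h_{i,1},b_{j,q}]=2c_{ij}b_{j,q+1},\qquad [h_{i,p+1},b_{j,q}]=[h_{i,p-1},b_{j,q+2}]\quad(p>0),
\]
so $[\fh,\fb]\subseteq\fb$ by induction. Relation \eqref{e:far} is unchanged. The right hand side of \eqref{e:Serre} becomes $-2b_{j,r}$ if $p=q=0$, and $(-1)^p[h_{i,p+q-1},b_{j,r+1}]$ otherwise. Thus \eqref{e:bb} and \eqref{e:Serre} give, respectively,
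\begin{equation}\label{e:lower}
[b_{i,p+1},b_{j,q}]-[b_{i,p},b_{j,q+1}]\in\fh,\qquad
\Sym_{p,q}[b_{i,p},[b_{i,q},b_{i\pm1,r}]]\in\fb.
\end{equation}

For $m\ge0$, let $\fl_m$ be spanned by $\fh$ and the iterated brackets of at most $m$ elements of $\fb$. As $[\fh,\fh]=0$ and $[\fh,\fb]\subseteq\fb$, we have $[\fl_p,\fl_q]\subseteq\fl_{p+q}$, and so $\fl=\bigcup_m\fl_m$. The Lie algebra $\fm:=\bigoplus_{m>0}\fl_m/\fl_{m-1}$ is generated by the classes $x_{i,r}\in\fl_1/\fl_0$ of the $b_{i,\sigma_i+r}$. By \eqref{e:far} and \eqref{e:lower}, these satisfy the hypotheses of Lemma~\ref{L:chains}. It follows that $\fl$ is spanned by the elements
\begin{equation}\label{e:PBWgens}
h_{i,2r+1}\ \ (0\le i<n),\qquad
(\ad b_{j-1,\sigma_{j-1}})\cdots(\ad b_{i+1,\sigma_{i+1}})\,b_{i,\sigma_i+r}\ \ (1\le i<j\le n),
\end{equation}
with $r\ge0$. By \eqref{e:philinear}, $L(\phi)$ maps the first family to a basis of the span of the $s_{ii}^{(2r+2)}$. By \eqref{e:philinear} and \eqref{e:slinear}, it maps the second family to the elements $s_{ji}^{(\sigma_{i,j}+r+1)}$. So $L(\phi)$ takes a spanning family of $\fl$ to a basis of $\fk(\sigma)$.
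\end{proof}

\subsection{The Dirac reduction and its linearisation}

The semiclassical Yangian $y_n$ is the polynomial ring in variables $t_{ij}^{(r)}$ of degree $r$, where $1\le i,j\le n$ and $r>0$. In terms of $t_{ij}(u)=\delta_{ij}+\sum_{r>0}t_{ij}^{(r)}u^{-r}$, its bracket is
\begin{equation}\label{e:tbracket}
\{t_{ij}(u),t_{kl}(v)\}=\frac{t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)}{u-v}.
\end{equation}
Take the Gauss decomposition of $T(u)=(t_{ij}(u))$. Let $f_i(u)$, $d_i(u)$ and $e_i(u)$ be the $(i+1,i)$, $(i,i)$ and $(i,i+1)$ entries of the lower, diagonal and upper factor, respectively. Denote their coefficients of $u^{-r}$ by $f_i^{(r)}$, $d_i^{(r)}$ and $e_i^{(r)}$.

The semiclassical shifted Yangian $y_n(\sigma)$ has Poisson generators $d_i^{(r)}$ for $r>0$, and $e_i^{(r)},f_i^{(r)}$ for $r>\sigma_i$. Its relations are listed in \cite[\S3.3]{To23}, but we need only the following form of the PBW theorem of Brundan and Kleshchev.

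\begin{Theorem}[{\cite[\S\S2, 5]{BK06}, \cite[Theorem~3.4]{To23}}]\label{T:BK}
Sending each generator to the element of the same name identifies $y_n(\sigma)$ with a graded Poisson subalgebra of $y_n$. It is a polynomial ring in the $d_i^{(r)}$ with $r>0$ and the $e_{i,j}^{(r)},f_{i,j}^{(r)}$ with $i<j$ and $r>\sigma_{i,j}$. Here $e_{i,i+1}^{(r)}=e_i^{(r)}$, $f_{i,i+1}^{(r)}=f_i^{(r)}$ and, for $i<j$,
\[
e_{i,j+1}^{(r)}=\{e_{i,j}^{(r-\sigma_j)},e_j^{(\sigma_j+1)}\},\qquad
f_{i,j+1}^{(r)}=\{f_j^{(\sigma_j+1)},f_{i,j}^{(r-\sigma_j)}\}.
\]
\end{Theorem}

Fix $\zeta=\sqrt{-1}$. Define graded algebra homomorphisms $\tau:y_n\to y_n$ and $\rho:y_n\to y_n^+$ by
\begin{equation}\label{e:taurho}
\tau(t_{ij}(u)):=(-1)^{\sigma_{i,j}}t_{ji}(-u),\qquad
\rho(t_{ij}(u)):=\zeta^{\sigma_{1,j}-\sigma_{1,i}}s_{ij}(2u).
\end{equation}
By \eqref{e:tbracket}, $\tau$ is a Poisson involution. The matrices $\tau(T(u))$ and $\rho(T(u))$ are conjugates of $T(-u)^{\top}$ and $S(2u)$ by constant diagonal matrices. Uniqueness of Gauss decomposition therefore gives
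\begin{gather}
\tau(d_i^{(r)})=(-1)^rd_i^{(r)},\qquad
\tau(e_i^{(r)})=(-1)^{r+\sigma_i}f_i^{(r)},\qquad
\tau(f_i^{(r)})=(-1)^{r+\sigma_i}e_i^{(r)},\label{e:taugens}\\
\rho(d_i(u))=D_i(2u),\qquad \rho(f_i(u))=\zeta^{-\sigma_i}F_{i+1,i}(2u).\label{e:rhogens}
\end{gather}
By \eqref{e:taugens}, $\tau$ restricts to the involution of $y_n(\sigma)$ considered in \cite{To23, TT24}.

\begin{Lemma}\label{L:rho}
We have $\rho\tau=\rho$, and $\{\rho a,\rho b\}=\frac12\rho\{a,\,b+\tau b\}$ for all $a,b\in y_n$.
\end{Lemma}

\begin{proof}
Let $\tau_0,\rho_0$ be the maps \eqref{e:taurho} for the zero shift matrix. The rescaling $\gamma:t_{ij}(u)\mapsto\zeta^{\sigma_{1,j}-\sigma_{1,i}}t_{ij}(u)$ preserves \eqref{e:tbracket}, and we have $\tau=\gamma^{-1}\tau_0\gamma$ and $\rho=\rho_0\gamma$. So we may assume that $\sigma=0$.

The first identity is now the relation $s_{ji}(-u)=s_{ij}(u)$. It implies that both sides of the second identity are derivations along $\rho$ in each of $a$ and $b$. It is therefore enough to take $a=t_{ij}(u)$ and $b=t_{kl}(v)$. By \eqref{e:tbracket},
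\[
\tfrac12\rho\{a,\,b+\tau b\}
=\frac{s_{kj}(2u)s_{il}(2v)-s_{kj}(2v)s_{il}(2u)}{2u-2v}
+\frac{s_{lj}(2u)s_{ik}(-2v)-s_{lj}(-2v)s_{ik}(2u)}{2u+2v}.
\]
Since $s_{ik}(-2v)=s_{ki}(2v)$ and $s_{lj}(-2v)=s_{jl}(2v)$, this equals $\{s_{ij}(2u),s_{kl}(2v)\}$ by \eqref{e:sbracket}.
\end{proof}

Comparing the lemma with \eqref{e:Dirac}, we see that the restriction of $\rho$ to $y_n(\sigma)$ descends to a graded Poisson homomorphism
\[
\psi:R(y_n(\sigma),\tau)\longrightarrow y_n^+.
\]

\begin{Proposition}\label{P:psi}
The map $L(\psi)$ is injective with image $\fk(\sigma)$.
\end{Proposition}

\begin{proof}
In $y_n$ we have $d_i^{(r)}\equiv t_{ii}^{(r)}$, $e_i^{(r)}\equiv t_{i,i+1}^{(r)}$ and $f_i^{(r)}\equiv t_{i+1,i}^{(r)}$. By \eqref{e:tbracket}, formula \eqref{e:slinear} also holds with $t$ in place of $s$, so $e_{i,j}^{(r)}\equiv t_{ij}^{(r)}$ and $f_{i,j}^{(r)}\equiv t_{ji}^{(r)}$. Hence Theorem~\ref{T:BK} identifies $L(y_n(\sigma))$, compatibly with $\tau$, with the span in $L(y_n)$ of all $t_{ij}^{(r)}$ with $r>\sigma_{i,j}$.

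The space $L(R(y_n(\sigma),\tau))$ is a quotient of this span, in which $t_{ij}^{(r)}$ and $\tau(t_{ij}^{(r)})=(-1)^{r+\sigma_{i,j}}t_{ji}^{(r)}$ have the same image. It is thus spanned by the images of the $t_{ji}^{(r)}$ with $i<j$ and $r>\sigma_{i,j}$, together with those of the $t_{ii}^{(2r)}$. By \eqref{e:taurho}, $L(\psi)$ takes this family to the basis \eqref{e:basis}, up to non-zero scalars.
\end{proof}

\subsection{Proof of Theorem A}

\begin{Theorem}\label{T:main}
The maps $\phi$ and $\psi$ are injective and have the same image. The resulting graded Poisson isomorphism $\phi^{-1}\psi:R(y_n(\sigma),\tau)\isoto y_n^+(\sigma)$ satisfies
\[
\bar d_i(u)\longmapsto h_0(2u)h_1(2u)\cdots h_{i-1}(2u),\qquad
\bar f_i^{(r)}\longmapsto\zeta^{-\sigma_i}2^{-r}\,b_{i,r-1}\quad(r>\sigma_i).
\]
\end{Theorem}

\begin{proof}
The common target $y_n^+$ is a polynomial ring, so both maps are injective by Propositions~\ref{P:phi} and~\ref{P:psi} and Lemma~\ref{L:linear}(2).

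The image of $\psi$ is a Poisson subalgebra of $y_n^+$. By \eqref{e:rhogens}, it contains the coefficients of $D_i(u)^{\pm1}$ and the $F_{i+1,i}^{(r)}$ with $r>\sigma_i$. By \eqref{e:phi}, it therefore contains the images of the Poisson generators of $y_n^+(\sigma)$, and so it contains the image of $\phi$. Thus $\psi^{-1}\phi$ is defined. Its linearisation is bijective, because $L(\phi)$ and $L(\psi)$ are both isomorphisms onto $\fk(\sigma)$. So $\psi^{-1}\phi$ is surjective by Lemma~\ref{L:linear}(1), and the two images coincide. The formulas follow from \eqref{e:phi} and \eqref{e:rhogens}.
\end{proof}

This completes the proof of Theorem~A. We finish by recovering the structural results from which it was originally deduced; compare \cite[Theorem~3.2, Proposition~3.4]{TT24}.

\begin{Corollary}\label{C:PBW}
\leavevmode
\begin{enumerate}
\item The map $\Y_n(\sigma)\to\Y_n$ is injective, and the canonical filtration of $\Y_n(\sigma)$ is induced from that of $\Y_n$.
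\item The ordered monomials in the elements \eqref{e:PBWgens}, formed in $\Y_n(\sigma)$, are a basis of $\Y_n(\sigma)$. Those of degree at most $m$ are a basis of $\F_m$.
\item The top degree components of the defining relations of $\Y_n(\sigma)$ give a Poisson presentation of $y_n^+(\sigma)$, and hence of $R(y_n(\sigma),\tau)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (1) holds because the associated graded map $\phi$ is injective. The classes of the elements \eqref{e:PBWgens} are a basis of $L(y_n^+(\sigma))$, so by Lemma~\ref{L:linear}(2) their symbols freely generate $y_n^+(\sigma)$. This gives (2). For (3), let $A$ be the graded Poisson algebra with the stated presentation, which surjects onto $y_n^+(\sigma)$. The proof of Proposition~\ref{P:phi} used only relations which hold in $A$, so it applies to the composite $A\to y_n^+(\sigma)\to y_n^+$. By Lemma~\ref{L:linear}(2) this composite is injective, and therefore $A\cong y_n^+(\sigma)$.
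\end{proof}

\end{document}
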